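\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\arabic{enumi})}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lat}{\mathbb{Z}^d}
\newcommand{\tor}{\mathbb{T}^d}
\newcommand{\kin}{\mathrm{kin}}
\newcommand{\sys}{\mathrm{S}}
\newcommand{\res}{\mathrm{R}}
\newcommand{\caI}{\mathcal{I}}
\newcommand{\caJ}{\mathcal{J}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\caZ}{\mathcal{Z}}
\newcommand{\scrE}{\mathscr{E}}

\begin{document}

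\begin{center}
{\large\bf A Short Proof of Quantum Brownian Motion in an Array of Heat Baths}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{10pt}
{\footnotesize
\noindent{\bf Abstract:}
De Roeck, Fr\"ohlich and Pizzo studied a quantum particle on $\lat$ coupled, with small strength $\lambda$, to independent heat baths with exponentially decaying correlations. They proved that the particle diffuses and that its momentum thermalizes up to an error $O(\lambda^2)$. We give a short, self-contained proof of both statements under the same assumptions. After a small correction involving its recent past, the reduced dynamics is exactly a semigroup. The generator is bounded, is analytic in $\lambda^2$, and equals the Boltzmann operator at $\lambda=0$, so it only remains to perturb one simple eigenvalue. The proof also gives the central limit theorem for every initial state of the particle.

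\vspace{5pt}
\noindent{\bf KEY WORDS:} quantum diffusion, equipartition, Boltzmann equation, memory kernel
}

\section{Introduction}

\subsection{Diffusion}

A particle that keeps exchanging momentum with a thermal medium should forget its velocity. Its displacement after a long time $t$ is then a sum of many nearly independent steps, so it should be Gaussian and of size $\sqrt t$. At weak coupling $\lambda$, collisions are a time $\lambda^{-2}$ apart. Over a bounded number of collisions the motion obeys a linear Boltzmann equation, for which this picture is easy to justify.

The hard part is to let $t\to\infty$ at fixed $\lambda$, because the medium has memory and the errors of the Boltzmann approximation could add up. De Roeck, Fr\"ohlich and Pizzo \cite{DFP} overcame this difficulty for an array of independent heat baths. Our purpose is to prove their result more simply.

\subsection{Informal description of the model and of the proof}

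The particle hops on $\lat$ with dispersion law $\varepsilon$. Each site $x$ carries its own free Bose field $\Psi_x$ at inverse temperature $\beta$, and the formal Hamiltonian is
\begin{equation}
H_\lambda=\varepsilon(P)+H_\res+\lambda\sum_{x\in\lat}|x\rangle\langle x|\otimes\Psi_x .
\end{equation}
The result of \cite{DFP} has two parts, both for small fixed $\lambda\neq0$. The position satisfies a central limit theorem with covariance $\lambda^{-2}(D_\kin+O(\lambda^2))$. The momentum distribution converges exponentially fast to a limit that is within $O(\lambda^2)$ of the Gibbs distribution.

Let $Z_t$ be the reduced evolution of observables with wave vector $\lambda^2\kappa$. We derive both parts from the identity
\begin{equation}\label{eq:intro}
Z_t+\lambda^2\int_0^t N_{t-s}Z_s\,\dd s=\e^{\lambda^2tM(\lambda^2,\kappa)},\qquad t\ge0 .
\end{equation}
Here $M$ is analytic and $M(0,\kappa)$ is the Boltzmann operator, while $N_t$ decays exponentially and annihilates constants. The four technical steps of \cite{DFP} are replaced as follows.
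\begin{enumerate}
\item No weighted propagation estimates are needed for the sums over lattice sites (\cite[Lemma 5.1]{DFP}). We write each term of the Dyson series as an average of products of unitaries.
\item No combinatorics of minimally irreducible pairings is needed (\cite[Lemma 5.2]{DFP}). We only use that intervals covering $[0,t]$ have total length at least $t$.
\item There is no Laplace transform, hence no nonlinear eigenvalue problem, no residue to compute and no inversion (\cite[Section 6]{DFP}). The identity \eqref{eq:intro} follows from one contraction and one differentiation, and the errors $O(\lambda^2)$ follow from analyticity.
\item The gap of the Boltzmann operator comes from a pointwise lower bound, in place of the theorems of Weyl and Perron--Frobenius (\cite[Theorem 4.3]{DFP}).
\end{enumerate}

\subsection{Related results}

We use no result of \cite{DFP}, but we keep several of its ideas: the description of Wick pairings by time intervals, their grouping into irreducible clusters, and the scaling $\lambda^2\kappa$ of the wave vector. The method of that paper goes back to \cite{DR}, where analyticity in $\lambda$ is obtained for finite systems. De Roeck, Fr\"ohlich and Schnelli \cite{DFS} returned to the model and added an external force, again working with propagation bounds and the Laplace transform. For a heavy particle with an internal degree of freedom in a single reservoir, diffusion is proved by much longer arguments in \cite{DF,DK}. Kang and Schenker \cite{KS} treat a classical Markovian potential.

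The replacement of an equation with weak memory by an ordinary differential equation originates in the theory of small delays of Ryabov \cite{Ry} and Driver \cite{Dr}. For open quantum systems, a fixed-point equation for the generator appears in \cite{NBW}. The work closest to Section~\ref{sec:exact} is that of Brandner \cite{Br}, who treats matrix equations with an exponentially bounded memory kernel. Our \eqref{eq:fixed} is his equation (37b), and \eqref{eq:intro} is a form of his (49b). We give the short proof in full, in a Banach space and with analytic parameters.

The other tools are also familiar: the momentum representation of Feynman diagrams, the extraction of decay from the total length of a covering as in polymer expansions, Doeblin's minorization argument, and Nagaev's spectral method for the central limit theorem \cite{Na}. Our contribution is to show that, when used together in the Heisenberg picture, they make the technical steps listed above unnecessary.

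\subsection{Outline}

Section~\ref{sec:model} defines the model and Section~\ref{sec:result} states the two theorems. In Section~\ref{sec:discussion} we deduce them from Theorems~\ref{thm:memory} and~\ref{thm:exact}, which are proved in Sections~\ref{sec:dyson} and~\ref{sec:exact}.

\section{Model}\label{sec:model}

\subsection{Conventions and notation}

The measure $\dd k$ on the torus $\tor$ has total mass one. We write $\one$ for the constant function $1$. The products $\langle\zeta,\theta\rangle:=\int\zeta\theta\,\dd k$ and $\kappa\cdot x$ are bilinear. The symbol $\scrE$ stands for either $L^1(\tor)$ or $L^\infty(\tor)$, and statements about $\scrE$ hold for both. The first space serves for equipartition and the second for diffusion. For functions of $t\geq0$ we set $(A*B)_t:=\int_0^tA_{t-s}B_s\,\dd s$. Continuity and analyticity of operator-valued functions refer to the operator norm. The constants $C,c>0$ depend only on the model, and not on $\lambda$ or $t$.

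\subsection{The particle}

On $\ell^2(\lat)$, let $X$ be the position operator and $1_x$ the projection on the site $x$. For $\theta\in L^\infty(\tor)$, the operator $\theta(P)$ multiplies the Fourier transform $\sum_x\e^{-\ii k\cdot x}\varphi(x)$ of a vector $\varphi$ by $\theta(k)$. Thus
\begin{equation}\label{eq:shift}
\theta(P)\,\e^{\ii\eta\cdot X}=\e^{\ii\eta\cdot X}\,\theta(P+\eta),\qquad \eta\in\mathbb R^d .
\end{equation}
The particle Hamiltonian is $H_\sys:=\varepsilon(P)$, where $\varepsilon$ is real and even.

\begin{assumption}\label{ass:particle}
The function $\varepsilon$ is analytic in a complex neighbourhood of $\tor$, and $v\cdot\nabla\varepsilon\not\equiv0$ for every nonzero $v\in\mathbb R^d$.
\end{assumption}

\subsection{The reservoirs}

Each reservoir has a positive one-particle Hamiltonian $\omega$ and a form factor $\phi$. Let $0<\beta<\infty$ and $T_\beta:=(\e^{\beta\omega}-1)^{-1}$. The freely evolved field at $x$ is $\Psi_x(t):=a_x(\e^{\ii t\omega}\phi)+a_x^*(\e^{\ii t\omega}\phi)$. In the thermal state $\rho_\res^\beta$, odd moments of the fields vanish, and even moments are given by Wick's rule with
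\begin{equation}\label{eq:corr}
\rho_\res^\beta[\Psi_x(t)\Psi_y(s)]=\delta_{x,y}\,\hat\psi(t-s),\qquad
\hat\psi(t):=(\phi,T_\beta\e^{\ii t\omega}\phi)+(\phi,(1+T_\beta)\e^{-\ii t\omega}\phi).
\end{equation}

\begin{assumption}\label{ass:decay}
We have $\hat\psi\not\equiv0$, and $|\hat\psi(t)|\le C\e^{-g_\res|t|}$ for some $g_\res>0$.
\end{assumption}

It follows that $\psi(\xi):=\int_{\mathbb R}\e^{-\ii\xi t}\hat\psi(t)\,\dd t$ is analytic near the real axis and has isolated zeros. The spectral theorem for $\omega$ and the relation $1+T_\beta=\e^{\beta\omega}T_\beta$ give
\begin{equation}\label{eq:kms}
\psi(\xi)\ge0,\qquad \psi(-\xi)=\e^{\beta\xi}\psi(\xi),\qquad\xi\in\mathbb R.
\end{equation}

\subsection{The dynamics}

Put $\caU_tS:=\e^{\ii tH_\sys}S\e^{-\ii tH_\sys}$ and $H_{\sys\res}(t):=\sum_x\caU_t(1_x)\otimes\Psi_x(t)$. As in \cite{DFP}, the reduced evolution $\rho_\res^\beta[\e^{\ii tH_\lambda}(S\otimes1)\e^{-\ii tH_\lambda}]$ of a bounded observable $S$ is defined by its Dyson series,
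\begin{equation}\label{eq:dyson}
\caZ_t^{\lambda,*}S:=\sum_{n\ge0}(\ii\lambda)^n\!\!\int\limits_{0<t_1<\dots<t_n<t}\!\!\dd t_1\cdots\dd t_n\;
\rho_\res^\beta\big[\ad H_{\sys\res}(t_1)\cdots\ad H_{\sys\res}(t_n)\,(\caU_tS\otimes1)\big].
\end{equation}
The sums over sites converge absolutely in each matrix element, because $\e^{\ii tH_\sys}$ is a convolution with a summable kernel. Section~\ref{sec:expansion} shows that the series converges in norm and is the dual of a map $\caZ_t^\lambda$ on trace-class operators. Each term preserves self-adjointness. The position distribution for an initial density matrix $\rho$ is
\[
\mu_t^\lambda(x):=\Tr[1_x\,\caZ_t^\lambda\rho].
\]

\section{Result}\label{sec:result}

Assumptions~\ref{ass:particle} and~\ref{ass:decay} are in force from now on. Define
\[
\caJ_pS:=\e^{-\frac\ii2p\cdot X}S\,\e^{-\frac\ii2p\cdot X},\qquad
\zeta(k):=\frac{\e^{-\beta\varepsilon(k)}}{\int\e^{-\beta\varepsilon(k')}\,\dd k'} .
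\]
We call $\rho$ \emph{localized} if $\caJ_p\rho$ is Hilbert--Schmidt for all $p$ near $0$ in $\mathbb C^d$. This is the condition on the initial state in \cite{DFP}. Taking $p$ imaginary shows that $\rho(x,x)$ then decays exponentially. Since $|\rho(x,y)|^2\le\rho(x,x)\rho(y,y)$, we get
\begin{equation}\label{eq:local}
|\rho(x,y)|\le C_\rho\,\e^{-c_\rho(|x|+|y|)} .
\end{equation}

\begin{theorem}[Equipartition]\label{thm:equi}
There are $\lambda_0,g>0$ and functions $\zeta_\lambda\in L^\infty(\tor)$ such that, for $0<|\lambda|\le\lambda_0$ and every localized density matrix $\rho$,
\begin{equation}
\big|\Tr[\theta(P)\,\caZ_t^\lambda\rho]-\langle\zeta_\lambda,\theta\rangle\big|\le C_\rho\|\theta\|_1\,\e^{-\lambda^2gt},
\qquad\theta\in L^\infty(\tor),\quad t\ge0 .
\end{equation}
Moreover, $\|\zeta_\lambda-\zeta\|_\infty=O(\lambda^2)$.
\end{theorem}

\begin{theorem}[Diffusion]\label{thm:diff}
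There are $\lambda_0>0$ and positive-definite matrices $D_\lambda$ such that, for $0<|\lambda|\le\lambda_0$ and every density matrix $\rho$,
\begin{equation}\label{eq:clt}
\lim_{t\to\infty}\sum_{x\in\lat}\mu_t^\lambda(x)\,\e^{-\ii q\cdot x/\sqrt t}=\e^{-\frac12q\cdot D_\lambda q},\qquad q\in\mathbb R^d .
\end{equation}
Moreover, $D_\lambda=\lambda^{-2}(D_\kin+O(\lambda^2))$, where $D_\kin$ is the positive-definite diffusion matrix of the Boltzmann equation, defined in Lemma~\ref{lem:kin}.
\end{theorem}

\begin{remark}
These statements contain Theorems 3.1 and 3.2 of \cite{DFP}. There, both norms in Theorem~\ref{thm:equi} are $L^2$-norms, and $\rho$ is localized in Theorem~\ref{thm:diff} as well. The proof also shows that $\zeta_\lambda$ and $\lambda^2D_\lambda$ are convergent power series in $\lambda^2$.
\end{remark}

\section{Discussion and outline of the proof}\label{sec:discussion}

\subsection{Translation invariance}

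The observables $\caJ_p\theta(P)$ are those that acquire a phase of wave vector $p$ under translations. They include $\theta(P)$ and $\e^{-\ii p\cdot X}$, the only two that we need. We use the variables
\[
z=\lambda^2,\qquad p=z\kappa .
\]
In Section~\ref{sec:expansion} we construct operators $Z_t=Z_t(z,\kappa)$ on $\scrE$ such that, for $z=\lambda^2$ and real $\kappa$,
\begin{equation}\label{eq:fiber}
\caZ_t^{\lambda,*}\,\caJ_p\,\theta(P)=\caJ_p\,(Z_t\theta)(P),\qquad\theta\in L^\infty(\tor).
\end{equation}
They are continuous in $t$ and analytic on $\Omega:=\{(z,\kappa)\in\mathbb C\times\mathbb C^d:|z|,|\kappa|<\delta\}$. The number $\delta>0$ does not depend on $t$, and we decrease it whenever necessary.

Without collisions, $Z_t$ would be $\e^{ztV}$, where $V=V(z,\kappa)$ is multiplication by
\begin{equation}\label{eq:V}
-\frac{\ii}{z}\Big(\varepsilon\big(k+\tfrac{z\kappa}2\big)-\varepsilon\big(k-\tfrac{z\kappa}2\big)\Big)
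=-\ii\int_{-1/2}^{1/2}\kappa\cdot\nabla\varepsilon(k+sz\kappa)\,\dd s .
\end{equation}
This operator is bounded and analytic on $\Omega$. Let $(\Theta\theta)(k):=\theta(-k)$. We call a family of operators $A(z,\kappa)$ \emph{reflection covariant} if $\Theta A(z,\kappa)\Theta=A(z,-\kappa)$. The family $V$ has this property because $\varepsilon$ is even.

\subsection{The kinetic limit}

The Boltzmann operator, acting on observables, is\footnote{In \cite{DFP} the adjoint operator, which acts on densities, is used. Our normalizations of $\dd k$ and $\psi$ absorb the factors of $2\pi$ that are suppressed in the collision rate there.}
\[
(M^\kappa\theta)(k):=-\ii\kappa\cdot\nabla\varepsilon(k)\,\theta(k)+\int r(k,k')\big(\theta(k')-\theta(k)\big)\dd k',
\qquad r(k,k'):=\psi\big(\varepsilon(k')-\varepsilon(k)\big).
\]
By \eqref{eq:kms}, the function $\zeta(k)r(k,k')$ is symmetric. Hence the projection $\Pi_0\theta:=\langle\zeta,\theta\rangle\one$ satisfies $\Pi_0M^0=M^0\Pi_0=0$.

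\begin{lemma}\label{lem:kin}
There is a $g>0$ for which the following statements hold.
\begin{enumerate}
\item Every operator $M$ on $\scrE$ that is close enough to $M^0$ has exactly one spectral point $f(M)$ with real part greater than $-g$. Its spectral projection $\Pi(M)$ has rank one. Both depend analytically on $M$, with $f(M^0)=0$ and $\Pi(M^0)=\Pi_0$, and
\begin{equation}\label{eq:gap}
\|\e^{sM}-\e^{sf(M)}\Pi(M)\|\le C\e^{-gs},\qquad s\ge0 .
\end{equation}
\item The matrix $D_\kin:=-\nabla_\kappa^2f(M^\kappa)|_{\kappa=0}$ is positive-definite.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Let $G$ be the operator with kernel $r$. The kernel of $G^2$ is $\int r(k,k'')r(k'',k')\,\dd k''$. For fixed $k,k'$, the integrand is continuous and nonnegative, and it vanishes only when $\varepsilon(k'')$ lies in a finite set. Since the range of $\varepsilon$ is a nondegenerate interval, the integral is positive. By compactness it is bounded below, uniformly in $k,k'$.

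Write $A\ge B$ if $A-B$ preserves positivity. With $a:=\max r$ we have $M^0+a\ge G\geq0$, and therefore
\[
\e^{M^0}=\e^{-a}\e^{M^0+a}\ge\tfrac12\e^{-a}G^2\ge\alpha\Pi_0\qquad\text{for some }\alpha\in(0,1).
\]
The operator $Q:=\e^{M^0}-\alpha\Pi_0\geq0$ satisfies $Q\one=(1-\alpha)\one$ and $\langle\zeta,Q\theta\rangle=(1-\alpha)\langle\zeta,\theta\rangle$. So it has norm $1-\alpha=:\e^{-2g}$ on $L^\infty$ and on $L^1(\zeta\,\dd k)$, which is $L^1$ with an equivalent norm. On the invariant subspace $\ker\Pi_0$ we have $Q=\e^{M^0}$. Thus the spectrum of $M^0$ consists of the simple eigenvalue $0$ and a compact subset of $\{\operatorname{Re}w\le-2g\}$.

Enclose these two parts by the circle $|w|=g/2$ and by a fixed contour in $\{\operatorname{Re}w<-g\}$. For $M$ near $M^0$, the Neumann series shows that $(w-M)^{-1}$ exists on and outside the contours, where it is uniformly bounded and analytic in $M$. The Riesz projection $\Pi$ given by the circle is therefore analytic, and its rank remains one. The eigenvalue is $f=\langle\zeta,M\Pi\one\rangle/\langle\zeta,\Pi\one\rangle$. Cauchy's formula for $\e^{sM}$ gives \eqref{eq:gap}.

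2) Let $\kappa\neq0$ be real. The function $v:=\kappa\cdot\nabla\varepsilon$ is odd, so it lies in $\ker\Pi_0$. By 1), there is a real bounded $\chi\in\ker\Pi_0$ with $M^0\chi=-v$. The leading eigenvector of $M^0-\ii\tau v$ is then $\one-\ii\tau\chi+O(\tau^2)$. Pairing the eigenvalue equation with $\zeta$ gives $f(M^{\tau\kappa})=-\tau^2\langle\zeta,v\chi\rangle+O(\tau^3)$. Hence
\[
\kappa\cdot D_\kin\kappa=-2\langle\zeta,\chi M^0\chi\rangle=\iint\zeta(k)\,r(k,k')\big(\chi(k')-\chi(k)\big)^2\dd k\,\dd k' .
\]
If this were zero, then $r(k,k')(\chi(k')-\chi(k))$ would vanish almost everywhere. This would give $v=-M^0\chi=0$, contrary to Assumption~\ref{ass:particle}.
\end{proof}

\subsection{Perturbation around the kinetic limit}

The first of our two technical results says that $Z_t$ obeys a Boltzmann equation with a short memory.

\begin{theorem}\label{thm:memory}
Let $\gamma:=g_\res/3$. There are operators $K_t=K_t(z,\kappa)$ on $\scrE$, continuous in $t\geq0$ and analytic on $\Omega$, with the following properties.
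\begin{enumerate}
\item $\|K_t\|\le C\e^{-\gamma t}$, $K_t\one=0$, and $K_t$ is reflection covariant.
\item $\partial_tZ=z(VZ+K*Z)$, and $Z_0$ is the identity.
\item At $z=0$ we have $V+\int_0^\infty K_t\,\dd t=M^\kappa$.
\end{enumerate}
\end{theorem}

The second result removes the memory.

\begin{theorem}\label{thm:exact}
For $(z,\kappa)\in\Omega$ there are operators $M=M(z,\kappa)$ and $N_t=N_t(z,\kappa)$ on $\scrE$ such that
\begin{equation}\label{eq:exact}
Z_t+z(N*Z)_t=\e^{ztM},\qquad\|N_t\|\le C\e^{-\gamma t},\qquad N_t\one=0 .
\end{equation}
The family $M$ is analytic and reflection covariant, with $M(0,\kappa)=M^\kappa$ and $M(z,0)\one=0$.
\end{theorem}

It follows that $Z_t\theta$ is close to a constant function whenever the semigroup makes $\theta$ so. More precisely, for $\theta\in\scrE$, any continuous scalar function $b$ and any $a\in[0,\gamma/2]$,
\begin{equation}\label{eq:compare}
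\sup_{0\le s\le t}\e^{as}\|Z_s\theta-b(s)\one\|\le2\sup_{0\le s\le t}\e^{as}\|\e^{zsM}\theta-b(s)\one\| .
\end{equation}
To see this, put $y_s:=Z_s\theta-b(s)\one$. Since $N_s\one=0$, we have $y_s+z(N*y)_s=\e^{zsM}\theta-b(s)\one$. For small $\delta$ we also have $|z|\int_0^\infty\e^{as}\|N_s\|\,\dd s\le\frac12$, so the convolution term can be absorbed in the left side of \eqref{eq:compare}.

For small $\delta$, Lemma~\ref{lem:kin} applies to $M(z,\kappa)$. We write $f(z,\kappa)$ and $\Pi(z,\kappa)$ for its leading eigenvalue and projection, which are analytic on $\Omega$. From $M(z,0)\one=0$ we get
\begin{equation}\label{eq:zero}
f(z,0)=0,\qquad\Pi(z,0)\one=\one .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
Take $\scrE=L^1$, $z=\lambda^2$ and $\kappa=0$. By \eqref{eq:zero}, the rank-one projection has the form $\Pi\theta=\langle\zeta_\lambda,\theta\rangle\one$ with $\zeta_\lambda\in(L^1)^*=L^\infty$. The function $\zeta_\lambda$ is analytic in $z$ and equals $\zeta$ at $z=0$, so $\|\zeta_\lambda-\zeta\|_\infty=O(\lambda^2)$. Now \eqref{eq:gap} and \eqref{eq:compare}, with $a=\lambda^2g\le\gamma/2$, give
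\[
\|Z_t\theta-\langle\zeta_\lambda,\theta\rangle\one\|_1\le C\|\theta\|_1\,\e^{-\lambda^2gt}.
\]
By \eqref{eq:fiber}, $\Tr[\theta(P)\caZ_t^\lambda\rho]=\Tr[\rho\,(Z_t\theta)(P)]$. The matrix elements of any $\vartheta(P)$ are bounded by $\|\vartheta\|_1$, so \eqref{eq:local} gives $|\Tr[\rho\,\vartheta(P)]|\le C_\rho\|\vartheta\|_1$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diff}]
Take $\scrE=L^\infty$. By reflection covariance, $M(z,\kappa)$ and $M(z,-\kappa)$ have the same spectrum. So $f$ is even in $\kappa$, and
\[
f(z,\kappa)=-\tfrac12\kappa\cdot D(z)\kappa+O(|\kappa|^4),
\]
where $D(z)$ is symmetric and analytic in $z$, with $D(0)=D_\kin$. Set $D_\lambda:=\lambda^{-2}D(\lambda^2)$.

Fix $z=\lambda^2$ and $q$, let $p=q/\sqrt t$ and $\kappa=p/z$, and let $t\to\infty$. Then $ztf\to-\frac12q\cdot D_\lambda q$. In particular $\e^{zsf}$ stays bounded for $0\le s\le t$, and so does $\e^{zsM}$ by \eqref{eq:gap}. Using \eqref{eq:zero}, we find
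\[
(\e^{zsM}-\e^{zsf})\one=(\e^{zsM}-\e^{zsf})(\one-\Pi\one)=O(|\kappa|),\qquad\text{uniformly in }0\le s\le t .
\]
Hence \eqref{eq:compare}, with $a=0$ and $b(s)=\e^{zsf}$, gives $\|Z_t\one-\e^{ztf}\one\|_\infty\to0$. Since $\caJ_p$ preserves the operator norm, \eqref{eq:fiber} yields
\begin{equation}\label{eq:char}
\sum_x\mu_t^\lambda(x)\,\e^{-\ii p\cdot x}=\Tr[\rho\,\caJ_p(Z_t\one)(P)]=\e^{ztf}\Tr[\rho\,\e^{-\ii p\cdot X}]+o(1).
\end{equation}
The last trace tends to $1$, which proves \eqref{eq:clt}.

Because $\mu_t^\lambda$ is real, changing $q$ to $-q$ conjugates the limit in \eqref{eq:clt}. The limit is also even, so it is real for all $q$, and therefore $D_\lambda$ is real. Finally, $\lambda^2D_\lambda=D_\kin+O(\lambda^2)$ is positive-definite for small $\lambda$.
\end{proof}

\begin{remark}
If $\rho$ is localized, then $\caJ_p\rho$ is analytic in trace norm near $p=0$, by \eqref{eq:local}. The middle term of \eqref{eq:char} equals $\Tr[(\caJ_p\rho)(Z_t\one)(P)]$, so it is analytic too. The argument above is uniform for $q$ in bounded subsets of $\mathbb C^d$. By Cauchy's formula, all derivatives at $q=0$ converge in \eqref{eq:clt}, which is the convergence of all rescaled moments.
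\end{remark}

\section{Dyson expansion and proof of Theorem~\ref{thm:memory}}\label{sec:dyson}

\subsection{Dyson expansion}\label{sec:expansion}

A \emph{diagram} $\sigma$ is a set of $n=|\sigma|\ge0$ closed intervals with distinct endpoints. Equivalently, it consists of times $t_1<\dots<t_{2n}$ and a partition $\pi$ of $\{1,\dots,2n\}$ into pairs $(i,j)$ with $i<j$. The symbol $\int\dd\sigma$ means the sum over $n$ and $\pi$ and the integral over the ordered times. In terms of $n$ arbitrarily labelled intervals $[u_j,v_j]$, the same measure is $\frac1{n!}\prod_j\dd u_j\,\dd v_j$. So for any function $F\ge0$,
\begin{equation}\label{eq:exp}
\int_{\sigma\text{ in }[0,t]}\dd\sigma\prod_{[u,v]\in\sigma}F(v-u)\le\sum_{n\ge0}\frac1{n!}\Big(t\int_0^\infty F\Big)^n=\exp\Big(t\int_0^\infty F\Big).
\end{equation}

Define $\caI_{x,L}S:=\ii1_xS$ and $\caI_{x,R}S:=-\ii S1_x$, and put $h_L(t):=\hat\psi(-t)$ and $h_R(t):=\hat\psi(t)$. We expand the $i$-th commutator in \eqref{eq:dyson} into a left and a right multiplication, labelled by $l_i\in\{L,R\}$. For $i<j$, the $i$-th field stands to the left of the $j$-th exactly when $l_i=L$. Wick's rule therefore gives
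\begin{equation}\label{eq:wick}
\caZ_t^{\lambda,*}=\int_{\sigma\text{ in }[0,t]}\dd\sigma\,\lambda^{2|\sigma|}\,\caW_t(\sigma),
\end{equation}
where $\caW_t(\emptyset):=\caU_t$ and
\begin{equation}\label{eq:W}
\caW_t(\sigma):=\sum_{\underline x,\,\underline l}\ \Big(\prod_{(i,j)\in\pi}\delta_{x_i,x_j}\,h_{l_i}(t_j-t_i)\Big)\,
\caU_{t_1}\caI_{x_1,l_1}\caU_{t_2-t_1}\cdots\caI_{x_{2n},l_{2n}}\caU_{t-t_{2n}} .
\end{equation}

\begin{lemma}\label{lem:W}
Let $w(\sigma):=\prod_{[u,v]\in\sigma}4|\hat\psi(v-u)|$.
\begin{enumerate}
\item $\caW_t(\sigma)$ is the dual of a map of norm at most $w(\sigma)$ on trace-class operators.
\item For $p$ in a fixed neighbourhood of $0\in\mathbb C^d$, there are operators $W_t(\sigma)$ on $\scrE$ with
\[
\|W_t(\sigma)\|\le\e^{c|p|t}\,w(\sigma),
\]
such that $\caW_t(\sigma)\caJ_p\theta(P)=\caJ_p(W_t(\sigma)\theta)(P)$ for real $p$ and bounded $\theta$. They are analytic in $p$ and, for fixed $\pi$, continuous in the times.
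\end{enumerate}
\end{lemma}

\begin{proof}
For each pair, insert $\delta_{x_i,x_j}=\int_{\tor}\e^{\ii\eta\cdot(x_j-x_i)}\dd\eta$. Then sum over the sites, using $\sum_x\e^{\ii\eta\cdot x}1_x=\e^{\ii\eta\cdot X}$. For each of the $4^n$ choices of $\underline l$, we obtain a coefficient of modulus $4^{-n}w(\sigma)$ times an average, over $\eta_1,\dots,\eta_n$, of maps $S\mapsto ASB$. Each of $A$ and $B$ is a product of factors $\e^{\pm\ii\eta_j\cdot X}$ and of free propagators of total duration $t$. In particular $A$ and $B$ are unitary, which proves 1).

By \eqref{eq:shift}, $A(\caJ_pS)B=\caJ_p(A'SB')$, where $\varepsilon(P)$ is replaced by $\varepsilon(P-\frac p2)$ in $A'$ and by $\varepsilon(P+\frac p2)$ in $B'$. In $A'\theta(P)B'$, move all factors $\e^{\pm\ii\eta_j\cdot X}$ to the left. They cancel, because each $\eta_j$ occurs once with each sign. What remains is a function of $P$ of the form
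\[
k\mapsto m(k,\underline\eta)\,\theta(k+\eta'),\qquad
m(k,\underline\eta)=\prod_\nu\e^{\pm\ii\tau_\nu\,\varepsilon(k+\eta'_\nu\mp p/2)} .
\]
Here $\eta'$ and $\eta'_\nu$ are signed sums of some of the $\eta_j$, and the durations $\tau_\nu\ge0$ add up to $2t$. In the supremum norm, $m$ is continuous in the times and analytic in $p$. Since $\varepsilon$ is real on $\tor$, we have $|m|\le\e^{c|p|t}$. Translations are isometries of $\scrE$, so averaging over $\underline\eta$ and summing over $\underline l$ gives 2).
\end{proof}

By Lemma~\ref{lem:W} and \eqref{eq:exp}, the series \eqref{eq:wick} converges in norm and is the dual of a map on trace-class operators. For the same reason, the series
\begin{equation}\label{eq:Z}
Z_t:=\int_{\sigma\text{ in }[0,t]}\dd\sigma\,z^{|\sigma|}\,W_t(\sigma),\qquad p=z\kappa,
\end{equation}
converges uniformly on $\Omega$ and locally uniformly in $t$. It is therefore continuous in $t$ and analytic on $\Omega$, and it satisfies \eqref{eq:fiber}. The empty diagram contributes $U_t:=\e^{ztV}$.

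\subsection{Proof of Theorem~\ref{thm:memory}}

We let $K_t$ be the sum over the diagrams whose intervals have union $[0,t]$:
\begin{equation}\label{eq:K}
K_t:=\int_{\bigcup\sigma=[0,t]}\dd'\sigma\;z^{|\sigma|-1}\,W_t(\sigma).
\end{equation}
The prime indicates that $t_1=0$ and $t_{2n}=t$ are not integrated over. Identities between the operators $W_t(\sigma)$ will be read off from \eqref{eq:W}, for real $p$ and bounded $\theta$. They extend to complex $p$ by analyticity and to $L^1$ by density.

\medskip\noindent\textbf{Statement 1).}
By Assumption~\ref{ass:decay}, $4|\hat\psi(s)|\le\e^{-2\gamma s}F(s)$ with $F(s):=C\e^{-\gamma s}$. Put $F_1:=\int_0^\infty F$. Intervals that cover $[0,t]$ have total length at least $t$, so each diagram in \eqref{eq:K} satisfies
\[
w(\sigma)\le\e^{-2\gamma t}\prod_{[u,v]\in\sigma}F(v-u).
\]
Such a diagram contains either the interval $[0,t]$ or two different intervals $[0,v]$ and $[u,t]$. We drop the covering condition and integrate over the remaining intervals by \eqref{eq:exp}. This gives
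\[
\|K_t\|\le\big(F(t)+|z|F_1^2\big)\,\e^{(-2\gamma+c|p|+|z|F_1)t}\le C\e^{-\gamma t},
\]
provided $c\delta^2+\delta F_1\le\gamma$. As for \eqref{eq:Z}, the series converges locally uniformly, so $K_t$ is continuous in $t$ and analytic on $\Omega$.

The scalar factors in \eqref{eq:W} do not depend on $l_{2n}$. So, when $t_{2n}=t$, the first map to act is $\sum_l\caI_{x,l}=\ii[1_x,\cdot\,]$. It annihilates $\caJ_p\one(P)=\e^{-\ii p\cdot X}$, and hence $K_t\one=0$. The lattice reflection $x\mapsto-x$ commutes with $\caW_t(\sigma)$ and sends $\caJ_p\theta(P)$ to $\caJ_{-p}(\Theta\theta)(P)$. Hence $K_t$ is reflection covariant.

\medskip\noindent\textbf{Statement 2).}
For $\sigma\neq\emptyset$, let $[u,v]$ be the leftmost connected component of $\bigcup\sigma$. Then $\sigma$ splits uniquely into a diagram $\sigma'$ with union $[u,v]$ and an arbitrary diagram $\sigma''$ in $(v,t]$. We have $\dd\sigma=\dd u\,\dd v\,\dd'\sigma'\,\dd\sigma''$ and, by \eqref{eq:W},
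\[
W_t(\sigma)=U_u\,W_{v-u}(\sigma'-u)\,W_{t-v}(\sigma''-v).
\]
Therefore $Z=U+z\,U*K*Z$. Since $K*Z$ is continuous, we may differentiate this equation, and we obtain Statement 2).

\medskip\noindent\textbf{Statement 3).}
At $z=0$ we have $p=0$, and only $\sigma=\{[0,t]\}$ contributes to $K_t$. We introduce $\eta$ as in the proof of Lemma~\ref{lem:W}. By \eqref{eq:shift},
\[
\caU_t\big(\ii[\e^{\ii\eta\cdot X},\theta(P)]\big)=\ii\e^{\ii\eta\cdot X}\varphi(P),\qquad
\varphi(k):=\e^{\ii t(\varepsilon(k+\eta)-\varepsilon(k))}\big(\theta(k)-\theta(k+\eta)\big).
\]
Multiplying this by $\ii\e^{-\ii\eta\cdot X}$ on the left gives $-\varphi(P)$. Multiplying it by $-\ii\e^{-\ii\eta\cdot X}$ on the right gives $\varphi(P-\eta)$. Substitute $k'=k+\eta$ in the first term and $k'=k-\eta$ in the second. With $\xi:=\varepsilon(k')-\varepsilon(k)$, the result is
\[
(K_t\theta)(k)=\int\big(\hat\psi(-t)\e^{\ii t\xi}+\hat\psi(t)\e^{-\ii t\xi}\big)\big(\theta(k')-\theta(k)\big)\,\dd k' .
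\]
The integral of the first bracket over $t>0$ is $\psi(\xi)=r(k,k')$. Since $V(0,\kappa)=-\ii\kappa\cdot\nabla\varepsilon$ by \eqref{eq:V}, Statement 3) follows. \qed

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}

We define $M$ as a solution of
\begin{equation}\label{eq:fixed}
M=V+\int_0^\infty\e^{-zsM}K_s\,\dd s .
\end{equation}
Choose $C_0$ with $\|V\|\le C_0$ and $\|K_s\|\le C_0\e^{-\gamma s}$ on $\Omega$, and put $C_1:=C_0(1+2/\gamma)$. If $|z|C_1\le\gamma/2$ and $\|M\|,\|M'\|\le C_1$, then
\[
\|\e^{-zsM}\|\le\e^{\gamma s/2},\qquad\|\e^{-zsM}-\e^{-zsM'}\|\le|z|\,s\,\e^{\gamma s/2}\,\|M-M'\| .
\]
So the right side of \eqref{eq:fixed} maps the closed ball of radius $C_1$ into itself. Its Lipschitz constant is at most $4C_0|z|/\gamma^2$, which is at most $\frac12$ for small $\delta$. There is thus a unique solution in the ball. It is analytic on $\Omega$, being the uniform limit of analytic iterates, and it is reflection covariant by uniqueness. Statement 3) of Theorem~\ref{thm:memory} gives $M(0,\kappa)=M^\kappa$. Since $K_s\one=0$, we have $M\one=V\one$, which vanishes at $\kappa=0$.

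Now set
\[
N_t:=\int_t^\infty\e^{-z(s-t)M}K_s\,\dd s .
\]
Then $\|N_t\|\le(2C_0/\gamma)\e^{-\gamma t}$ and $N_t\one=0$. Moreover $\partial_tN=zMN-K$, and $N_0=M-V$ by \eqref{eq:fixed}. By Statement 2) of Theorem~\ref{thm:memory}, the function $Y:=Z+zN*Z$ satisfies
\[
\partial_tY=z(VZ+K*Z)+z(M-V)Z+z(zMN-K)*Z=zMY .
\]
Since $Y_0$ is the identity, $Y_t=\e^{ztM}$. This is \eqref{eq:exact}. \qed

\end{document}
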